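\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\LL}{\mathbf L}
\newcommand{\PP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
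\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tw}{\operatorname{tw}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Varieties of Euler characteristic one]
{Twisted one-forms and varieties of Euler characteristic one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth complex projective $n$-fold with $\chi(\omega_X)=1$
which is generically finite onto its Albanese variety, assumed simple.
For $n\geq6$ we prove that the Albanese degree divides $1440$. If a
polarization naturally attached to $X$ has base locus of the expected
dimension, the degree is at most four, and we describe $X$ explicitly in
degrees three and four. For $n\geq3$ we show that $X$ carries at most
one twisted holomorphic one-form up to scalars, and we classify the
varieties which carry none. The proofs apply the symmetry of a
Pontryagin square to the multiplication of functions on~$X$.
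\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
All varieties in this paper are complex.

A variety $X$ of maximal Albanese dimension has $\chi(\omega_X)\geq0$
by Green--Lazarsfeld \cite{GL87}, and a resolution of an irreducible
theta divisor has $\chi(\omega_X)=1$ by Ein--Lazarsfeld \cite{EL97}.
It is natural to ask how far the latter equality determines $X$.
Suppose that the Albanese variety $A$ is simple. When
$\dim A>\dim X$, the variety $X$ is birational to a theta divisor.
This was proved by Barja--Lahoz--Naranjo--Pareschi
\cite[Proposition~3.1]{BLNP12} and Lazarsfeld--Popa \cite{LP10},
following Hacon--Pardini \cite{HP02}; see also \cite{Pareschi12,JLT14}.
We study the remaining case $\dim A=\dim X$. It is the
higher-dimensional form of the classification problem for surfaces
with $p_g=q=2$.

We first describe three constructions. Let $L$ be an ample line bundle
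on an abelian variety $B$, and put $\delta=h^0(L)$. The finite group
$K=K(L)$ acts on $B$ and on the target of the rational map
$\varphi:B\dashrightarrow\PP^{\delta-1}$ defined by $|L|$. A
$K$-equivariant finite cover $Y_0\to\PP^{\delta-1}$ gives a generically
finite cover
\[
 (B\times_{\PP^{\delta-1}}Y_0)/K\longrightarrow B/K ,
\]
where the fiber product is taken over the domain of $\varphi$.
We say that this cover has
\begin{itemize}
\item \emph{type A} if $\delta=2$ and $Y_0=\PP^1\to\PP^1$ has degree
three;
\item \emph{type B} if $\delta=3$ and $Y_0\subset\PP^2\times E$ is the
incidence variety of a smooth $K$-stable cubic $E\subset|L|$, on which
some element of $K$ is not a translation;
\item \emph{type C} if $\delta=3$ and $Y_0=\PP^2\to\PP^2$ is given by
conics.
\end{itemize}
The degrees are $3$, $3$ and $4$. For surfaces these families are due
to Chen--Hacon \cite{CH06}, Alessandro--Catanese \cite{AC22} and
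Penegini--Polizzi \cite{PP14}, respectively. Du--Jiang--Zhang
\cite{DJZ22} study them through the Fourier--Mukai transform, and
\cite{AC22} describes them by means of the theta group. We use both
points of view.

The determinant of the Fourier--Mukai transform of $\OO_X$ is an ample
line bundle $L$ on $\widehat A$; see Lemma~\ref{lem:setup}. We say that
$|L|$ has \emph{expected base locus} if every component of $\Bs|L|$
has codimension $h^0(L)$. The empty base locus is allowed.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n\geq6$ with
$\chi(\omega_X)=1$. Assume that the Albanese map $a:X\to A$ is
generically finite and surjective, and that $A$ is simple. Then
$\deg a$ divides $1440$. If $|L|$ has expected base locus, then either
$\deg a=2$, or $X$ is birational to a cover of type A, B or C. In
particular, $\deg a\leq4$ in this case.
\end{theorem}

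The proof is organized by the number of twisted one-forms
\[
 \tw(X)=\sum_{P\in\Pic^0(X)\setminus\{\OO_X\}}h^0(X,\Omega^1_X\otimes P).
\]
The next two results hold from dimension three on and need no
assumption on $|L|$.

\begin{theorem}\label{thm:one}
Let $X$ be as in Theorem~\ref{thm:main}, but of any dimension
$n\geq3$. Then $\tw(X)\leq1$.
\end{theorem}

Thus base change by an isogeny onto $A$ raises the irregularity of
$X$ by at most one.

\begin{theorem}\label{thm:zero}
Let $X$ be as in Theorem~\ref{thm:one}, with $\tw(X)=0$. Then $X$ is
birational to a double cover of a principally polarized abelian variety
$(A,\Theta)$ branched along a member of $|2\Theta|$, or to a cover of
type A or C.
\end{theorem}

Two cases of the classification are left open here, both with
$\tw(X)=1$. In dimensions three to five our argument gives no bound
on the degree. In dimension at least six it does not exclude further
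examples, of degree dividing $1440$, for which $\Bs|L|$ has excess
dimension.

Our starting point is the proof by Huang--Jiang \cite{HJ26} and
Meng--Popa \cite{MP26} that a subscheme $Z$ is a GV subscheme when
$I_Z(2\Theta)$ satisfies $\mathrm{IT}_0$. Both use the fact that
exchanging the factors acts trivially on the Pontryagin square of
$\OO_A(\Theta)$. The same is true of any vector bundle whose
Fourier--Mukai transform is a line bundle, and $\chi(\omega_X)=1$
provides such a bundle. We apply the symmetry to the multiplication of
$a_*\OO_X$. When $\tw(X)=0$ it produces a flat connection, whose
residues make the canonical class proportional to $L$. Integrality
then bounds the degree. When $\tw(X)=1$ it writes a system of quadratic
forms as sums of squares in two ways, and we compare them by Kruskal's
method \cite{Kruskal77}.

Section~\ref{sec:prelim} collects the background, and
Section~\ref{sec:exchange} treats the exchange symmetry.
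Theorems~\ref{thm:zero}, \ref{thm:one} and~\ref{thm:main} are proved
in Sections~\ref{sec:zero}, \ref{sec:one} and~\ref{sec:main}.
Section~\ref{sec:example} gives examples in every dimension.

\section{Preliminaries}\label{sec:prelim}

From now on $n\geq3$, the variety $X$ is as in Theorem~\ref{thm:one},
and $N=\deg a$. We often use that the tangent spaces of a
positive-dimensional subvariety of a simple abelian variety span the
tangent space at the origin.

\subsection{Generic vanishing}
We write $\Phi$ for the Fourier--Mukai transform \cite{Mukai81}, and
$(\cdot)^\vee$ for the derived dual. Pullbacks of topologically trivial
line bundles are omitted from the notation.

\begin{theorem}\label{thm:gv}
Let $b:Y\to A$ be a morphism from a smooth projective variety to a
simple abelian variety, generically finite onto its image. Then
$R^ib_*\omega_Y=0$ for $i>0$. Outside a finite set of torsion points
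$P\in\widehat A$, the numbers $h^q(Y,\Omega_Y^p\otimes P)$ are constant
and $H^i(Y,\omega_Y\otimes P)=0$ for $i>0$. If $b(Y)\ne A$, then
$\chi(\omega_Y)\geq1$.
\end{theorem}

\begin{proof}
The first assertion is Grauert--Riemenschneider vanishing. The second
follows from \cite{GL87,GL91,Simpson93}, since $\widehat A$ is simple.
The last follows from \cite[Theorem~3]{EL97}.
\end{proof}

We use the acyclicity lemma in the following form. Let $\mathcal K$ be
a complex on $A$ such that $H^i(A,\mathcal K\otimes P)$ vanishes for all
$P$ when $i\notin[j,k]$, where $k-j\leq n$, and for all but finitely
many $P$ when $i\ne k$. Then $\Phi(\mathcal K)[k]$ is a sheaf of
projective dimension at most $k-j$, locally free outside a finite set.
It is torsion-free if $k-j\leq n-1$, and reflexive if $k-j\leq n-2$.

\subsection{Fibrations and semistable sheaves}
The following results are needed only in Section~\ref{sec:one}.

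\begin{theorem}\label{thm:tools}
Let $Y$ be a smooth projective variety.
\begin{enumerate}
\item Every positive-dimensional component of
$\{P\in\Pic^0(Y):H^1(Y,P)\ne0\}$ is a translate of $f^*\Pic^0(C)$ for a
fibration $f:Y\to C$ over a curve.
\item If $f:Y\to C$ is a fibration over a curve and $P\in\Pic^0(Y)$,
all $R^if_*(\omega_Y\otimes P)$ are locally free. If $P$ is torsion,
then $\deg f_*(\omega_{Y/C}\otimes P)\geq0$. If this degree is zero,
the Kodaira--Spencer map vanishes on $H^0(F,\omega_F\otimes P)$ for
every smooth fiber $F$.
\item A slope-semistable reflexive sheaf of rank $r$ on $Y$ with
numerically trivial discriminant is locally free, and has
$\ch=r\exp(c_1/r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(i) is due to Beauville \cite{Beauville92}. For~(ii) see
\cite[Corollary~10.15]{Kollar95}, and apply Fujita's decomposition
\cite{Fujita78} to an \'etale cover trivializing $P$. Part~(iii)
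follows from \cite[Chapter~IV, Theorem~4.1]{Nakayama04}.
\end{proof}

\subsection{The polarization attached to \texorpdfstring{$X$}{X}}
Put $B=\widehat A$. The trace gives $a_*\omega_X=\OO_A\oplus\cE$ and
$\RR a_*\OO_X=\OO_A\oplus\cE^\vee$.

\begin{lemma}\label{lem:setup}
There are an ample line bundle $L$ on $B$ and a finite subscheme
$Z\subset B\setminus\{0\}$ with $\Phi(\cE^\vee)=L\otimes I_Z[-n]$.
Moreover:
\begin{enumerate}
\item $h^0(L)=N-1+\operatorname{length}Z$.
\item A point $P\ne0$ lies in $Z$ if and only if $H^1(X,P)\ne0$, and
$h^1(X,P)\leq\operatorname{length}_PZ$. If the cup product
$H^1(\OO_A)\otimes H^1(X,P)\to H^2(X,P)$ is injective, then $Z$ is
reduced at $P$.
\item There is no field strictly between $\CC(A)$ and $\CC(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^0(\cE^\vee\otimes P)=0$ for all $P$. By the acyclicity
lemma, $\Phi(\cE^\vee)[n]$ is torsion-free of rank $\chi(\omega_X)=1$
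and locally free outside a finite set. Hence it has the form
$L\otimes I_Z$. Its projective dimension is $n-1$ exactly on $Z$, so
$P\in Z$ if and only if $H^1(\cE^\vee\otimes P)\ne0$. In particular
$0\notin Z$. By Fourier inversion, a general twist of $L\otimes I_Z$
by $\Pic^0(B)$ has $N-1>0$ sections and no other cohomology. This
proves ampleness and~(i).

At $P\in Z$, a minimal complex for $\Phi(\cE^\vee)$ begins with a map
$H^1(X,P)\otimes\OO\to H^2(X,P)\otimes\OO$, whose linear part is the
cup product \cite{GL87}. The cokernel of its transpose is the dualizing
module of $Z$. This module has $h^1(X,P)$ minimal generators. If the
cup product is injective, it is killed by the maximal ideal, by
Nakayama's lemma. This proves~(ii).

Finally, $\operatorname{End}(\cE)=\operatorname{End}(L\otimes I_Z)=\CC$,
whereas an intermediate field would give a proper direct summand
of $\cE$.
\end{proof}

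By~(iii), a rational function on $X$ which does not come from $A$
separates the points of a general fiber of $a$.

After translating $a$, we assume that $L$ is symmetric. Set
\[
 U=H^0(B,L),\qquad W=U^*,\qquad \delta=\dim U,\qquad K=K(L).
\]
Let $\cF$ be the vector bundle on $A$ with $\Phi(\cF)=L[-n]$, and put
$\cG=\cF^\vee$. Each $\cG\otimes P$ has a unique section $s_P$ up to
scalars, and no higher cohomology. By \cite[Proposition~3.11]{Mukai81}
there is an isogeny $\phi:B\to A$ with kernel $K$ such that
\[
 \phi^*\cF=U\otimes L^{-1}.
\]
The descent datum is given by the theta group of $L$, which acts
irreducibly on $U$. The section $s_0$ pulls back to the tautological
section $z$ of $W\otimes L$, which defines
$\varphi:B\dashrightarrow\PP(W)$. Projective spaces parametrize lines.
The section $s_P$ pulls back to a translate of $z$.

\subsection{The image of \texorpdfstring{$|L|$}{|L|}}
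Let $V\subset\PP(W)$ be the closure of the image of $\varphi$, and put
$v=\dim V$. The divisibility argument below is that of
Koll\'ar--Zhuang \cite{KZ24}.

\begin{lemma}\label{lem:image}
If $v<n$, then $\delta$ divides the denominator of the $v$-th Todd
polynomial. For $v=0,1,\dots,5$ these denominators are
$1,2,12,24,720,1440$.
\end{lemma}

\begin{proof}
Let $\widetilde V$ be a $K$-equivariant resolution. A holomorphic form
of positive degree on $\widetilde V$ pulls back to an invariant form on
$B$ whose kernel contains the tangent spaces to the fibers of
$\varphi$. It is therefore zero, and $\chi(\OO_{\widetilde V})=1$.

Since $K$ is abelian, an equivariant vector bundle on a subvariety has
a rational frame of eigensections for the stabilizer of that
subvariety. On an equivariant modification it thus has a filtration by
line bundles defined by invariant divisors. By induction, every Chern
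number of $\widetilde V$ is the degree of a $K$-invariant zero-cycle.
The stabilizer of a point of $\PP(W)$ is isotropic in $K$, so each orbit
has length divisible by $\delta$. Hence $\delta$ divides all Chern
numbers, and Riemann--Roch concludes the proof.
\end{proof}

\section{The exchange symmetry and base loci}\label{sec:exchange}

Let $\iota$ be the involution of $W$ induced by $(-1)_B$, and let
$\varsigma$ exchange the factors of $W\otimes W$. We write $*$ for the
derived Pontryagin product.

\begin{lemma}\label{lem:exchange}
\leavevmode
\begin{enumerate}
\item The exchange of factors acts trivially on the vector bundle
$\cG*\cG$.
\item If an endomorphism $T$ of $W\otimes W$ commutes with the theta
group, then
$(\iota\otimes\iota)T(\iota\otimes\iota)=\varsigma T\varsigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transform of $\cG*\cG$ is a line bundle, so the exchange is a
scalar. It fixes $s_0\boxtimes s_0$, which proves~(i). The elements $g$
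of the theta group span $\operatorname{End}(W)$, and $g\otimes g'$
commutes with that group exactly when $gg'$ is central. Thus $T$ is a
linear combination of operators $g\otimes g^{-1}$. Both conjugations
in~(ii) send $g\otimes g^{-1}$ to $g^{-1}\otimes g$.
\end{proof}

The next proof adapts the vanishing argument of \cite{HJ26,MP26}, in
the form given by Meng--Popa, to allow finitely many cohomology jumps.

\begin{proposition}\label{prop:base}
If $\delta\geq3$, then $\Bs|L|$ has codimension at least three.
\end{proposition}

\begin{proof}
There is no fixed divisor, since $B$ is simple
\cite[Theorem~4.3.1]{BL04}, and $v\geq2$ by Lemma~\ref{lem:image}.
Suppose that there is a base component of codimension two. Let
$\mathfrak b$ be the base ideal, $B'\to B$ a log resolution of it, and
$L'$ the moving part of $L$ on $B'$. The multiplier ideal
$J=\mathcal J(\mathfrak b^2)$ vanishes along that component, and
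\[
 H^i(B,J\otimes L^2\otimes P)=H^i(B',\omega_{B'}\otimes L'^2\otimes P)
 \qquad(P\in\Pic^0(B)).
\]
As $v\geq2$, this group is zero for $i\geq n-1$ by Kawamata--Viehweg
vanishing. For $P\ne0$ it equals $H^i(\Gamma,\omega_\Gamma\otimes P)$,
where $\Gamma\in|L'^2|$ is smooth. So for $i>0$ it is zero for all but
finitely many $P$.

The ideal $J$ descends to an ideal $I\subset\OO_A$. By base change,
$\mathcal R^i=\mathcal H^i(I\cG*\cG)$ has finite length for $i>0$ and
vanishes for $i\geq n-1$. Let $S$ be a codimension-two component of
the zero locus of $I$, and let $p\in S$ be general. Evaluation at $p$
gives
\[
 e:I\cG*\cG\longrightarrow I\cG*\cG|_p .
\]
The target is a sum of translates of $I\cG$, and is a subsheaf of
$\cG*\cG|_p$. By Lemma~\ref{lem:exchange}(i), the map
$\mathcal R^0\to\cG*\cG\to\cG*\cG|_p$ can be computed by evaluating
the first factor at $p$. It is therefore zero.

The sheaf $I$ has depth at least $n-1$ at closed points outside a
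subset of codimension three. Since $p$ is general in $S$, the target of
$e$ has depth at least $n-1$ on the support of $\mathcal R^i$ for
$i>0$. Hence $\operatorname{Ext}^i(\mathcal R^i,I\cG*\cG|_p)=0$ for
$1\leq i\leq n-2$, and $e=0$ in the derived category.

Twist by $P\in\widehat A$ and take cohomology. The K\"unneth formula
gives $H^*(I\cG\otimes P)=0$ whenever $s_P(p)\ne0$. The section $s_P$
vanishes on all of $S$ for only finitely many $P$, because $S$ has
finite stabilizer. Thus $\Phi(I\cG)$ has finite support, and
$c_1(I\cG)=0$. But $c_1(I\cG)=c_1(\cG)$ is ample.
\end{proof}

\section{Varieties without twisted one-forms}\label{sec:zero}

In this section $\tw(X)=0$, so $\cE^\vee=\cF$ and $N=\delta+1$. If
$\delta=1$, then $\cG$ is a principal polarization, and we obtain the
double covers of Theorem~\ref{thm:zero}. Assume that $\delta\geq2$.

Let $\pi:Y\to B$ be the pullback by $\phi$ of the Stein factorization
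of $a$. It is normal, and it is irreducible because
$\pi_1(X)\to\pi_1(A)$ is onto. We have
$\pi_*\OO_Y=\OO_B\oplus(U\otimes L^{-1})$. The trace-free part of the
product has coefficients in $H^0(L)$. It is therefore given by
products $m_x$ on $U$ depending linearly on $x\in W$. Define an
equivariant map $T:W\otimes W\to\Sym^2W$ by
\[
 T(x\otimes\lambda)(u,u')=\lambda\bigl(m_x(u,u')\bigr).
\]
In a local trivialization of $L$, the product on $\CC\oplus U$ is
\begin{equation}\label{eq:product}
 uu'=\frac1N\,b_z(u,u')+m_z(u,u'),\qquad
 b_z(u,u')=\frac N{N-2}\tr\bigl(m_z(u,\cdot)\,m_z(u',\cdot)\bigr).
\end{equation}
Here $b_z$ is the trace form. The second formula follows by computing
the trace of multiplication by $uu'$ in block form.

Over a general point, let $\xi_1,\dots,\xi_N\in W$ be the evaluations
at the points of the fiber. Define $\sigma_i\in U$ by
$\xi_j(\sigma_i)=-1/N$ for $j\ne i$ and $\xi_i(\sigma_i)=\delta/N$.
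Then
\begin{equation}\label{eq:squares}
 \lambda=\sum_i\lambda(\sigma_i)\,\xi_i,\qquad
 T(z\otimes\lambda)=\sum_i\lambda(\sigma_i)\,\xi_i^2 .
\end{equation}
We regard $\xi$ and $\sigma$ as vector-valued rational functions on
$Y$. The function $f=z(\sigma)$ is independent of the trivialization,
$K$-invariant, nonzero and of trace zero. By Lemma~\ref{lem:setup}(iii)
it takes $N$ distinct values on a general fiber.

\begin{proposition}\label{prop:symmetric}
One has $T(x\otimes y)=T(y\otimes x)$ for all $x,y\in W$.
\end{proposition}

\begin{proof}
The cover $(-1)_B\circ\pi$ gives a second algebra structure on
$\CC\oplus U$, with tensor
$(\iota\otimes\iota)T(\iota\otimes\iota)=T\varsigma$. Applying
Lemma~\ref{lem:exchange}(ii) to the map
\[
 x\otimes y\longmapsto
 \bigl((u,u')\mapsto\tr(m_x(u,\cdot)\,m_y(u',\cdot))\bigr)
\]
shows that the two structures have the same trace form $b_z$. They
also have the same form $T(z\otimes z)$. At a general point, $f\in U$
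is determined by $b_z(f,\cdot)=z$, and multiplication by $f$ is
determined by
\[
 b_z\bigl(m_z(f,u),u'\bigr)=T(z\otimes z)(u,u').
\]
Since the powers of $f$ span the first algebra, the two structures
coincide. Thus $T(z\otimes y)=T(y\otimes z)$, and the values of $z$
span $W$.
\end{proof}

Let $\rho\in H^0(Y,\omega_Y)$ be the pullback of a volume form on $B$.
The decomposition $\pi_*\omega_Y=\OO_B\oplus(W\otimes L)$ assigns to
$\lambda\in W$ the local section $\lambda(\sigma)\rho$. In particular
$f\rho$ is a regular section of $\omega_Y$.

\begin{proposition}\label{prop:flat}
The rational one-form $\beta=dz(\sigma)/z(\sigma)$ is closed. Its
residue along a prime divisor $D\subset Y$ is
$\frac N{2\delta}\operatorname{ord}_D(f\rho)$.
\end{proposition}

\begin{proof}
Put $c=dz(\sigma)=f\beta$, $\gamma=d\xi(\sigma)=-\xi(d\sigma)$ and
$h=T(z\otimes z)$. Proposition~\ref{prop:symmetric} gives
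$dh=2T(z\otimes dz)$. By \eqref{eq:squares},
\[
 h(\sigma,\cdot)=f\xi-\frac zN,\qquad
 (dh)(\sigma,\cdot)=2c\,\xi-\frac{2\,dz}N .
\]
Differentiating the first identity yields
\begin{equation}\label{eq:dsigma}
 h(d\sigma,\cdot)=f\,d\xi-(2c-df)\,\xi+\frac{dz}N .
\end{equation}
As $z(d\sigma)=df-c$, the equality
$h(d\sigma,\sigma)=h(\sigma,d\sigma)$ becomes
\begin{equation}\label{eq:gamma}
 \gamma=\frac\delta N\,\beta-\frac{df}{2f}.
\end{equation}
Next evaluate \eqref{eq:dsigma} on $d\sigma$, using the wedge product
of forms. The left side vanishes because $h$ is symmetric, so
\[
 0=-f\,d\gamma+(2c-df)\wedge\gamma-\frac{dc}N .
\]
By \eqref{eq:gamma}, the middle term is $df\wedge\beta/N$. Since
$dc=df\wedge\beta+f\,d\beta$ and $N=\delta+1$, the identity reduces to
$f\,d\beta=0$.

Thus $\beta$ and $\gamma$ are closed, and their residues can be computed
on any small loop around $D$. Let $e$ be the ramification index of $D$.
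Restrict to a general disc with coordinate $t$, transverse to $\pi(D)$.
Let $\Xi$ be the matrix with rows $(1,\xi_i)$. On the $i$-th sheet,
$\gamma=(d\Xi\,\Xi^{-1})_{ii}$. Write $\Xi=\Xi_0\Xi_1$, where $\Xi_1$
is holomorphic and invertible, and $\Xi_0$ is block diagonal with one
Vandermonde block for each point over $t=0$. The block belonging to $D$
has determinant a constant multiple of $t^{(e-1)/2}$. Hence the sum of
$\gamma$ over its $e$ sheets is $\frac{e-1}2\frac{dt}t$ plus a
holomorphic form. So $\gamma$ has residue
$\frac12\operatorname{ord}_D\rho$, and \eqref{eq:gamma} gives the
assertion.
\end{proof}

Choose a resolution $\nu:Y'\to Y$ on which
$[\sigma]:Y'\to\PP(U)$ is a morphism. Multiplying $z$ by a unit $t$
adds $dt/t$ to $\beta$, so $d-\beta$ is a flat rational connection on
the pullback of $L$. Its residue divisor $R$ on $Y'$ satisfies
\begin{equation}\label{eq:residue}
 [R]=\nu^*\pi^*c_1(L)\ \text{ in }H^2(Y',\CC),\qquad
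 \nu_*R=\frac N{2\delta}\operatorname{div}(f\rho).
\end{equation}
By the negativity lemma \cite[Lemma~3.39]{KM98}, $R$ is real and
effective, and it contains every fiber of $\nu$ that it meets.

\begin{proposition}\label{prop:gorenstein}
The sheaf $\omega_Y$ is invertible over $B\setminus\Bs|L|$.
\end{proposition}

\begin{proof}
Suppose that it is not invertible at a point $y$ with
$z'=z(\pi(y))\ne0$. The fiber of $\omega_Y$ at $y$ is dual to the socle
of the local ring of $\pi^{-1}\pi(y)$ at $y$. This socle consists of
nilpotent elements, so it lies in $U$. Hence the sections
$\lambda(\sigma)\rho$ generate $\omega_Y$ at $y$, and $[\sigma]$ maps
$\nu^{-1}(y)$ to lines in the socle. These lines span a subspace $S$ of
dimension at least two. Indeed, otherwise $[\sigma]$ would be regular
at $y$ by normality, and $\omega_Y$ would be invertible there.

The divisor of $f\rho$ passes through $y$, since $f\rho$ does not
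generate the reflexive sheaf $\omega_Y$. Thus $R$ contains
$\nu^{-1}(y)$. But $\beta$ is regular wherever $z$ is nonzero on the
line $[\sigma]$. It follows that $z'$ vanishes on $S$.

Let $\xi'\in W$ be evaluation at $y$. For $u\in S$ we have
$m_{z'}(u,u')=\xi'(u')u$. Take a general point of $B$, and choose
$0\ne u\in S$ with $z(u)=0$ there. By Proposition~\ref{prop:symmetric},
\[
 0=T(z'\otimes z)(u,\cdot)=T(z\otimes z')(u,\cdot)
  =\sum_iz'(\sigma_i)\,\xi_i(u)\,\xi_i .
\]
The only linear relation among the $\xi_i$ is $\sum\xi_i=0$. So the
numbers $z'(\sigma_i)\xi_i(u)$ are equal, and their sum is $z'(u)=0$.
The rational function $z'(\sigma)$ is nonzero on the irreducible variety
$Y$, so no $z'(\sigma_i)$ vanishes. Therefore $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Suppose first that $\delta\geq3$, and put $B^\circ=B\setminus\Bs|L|$.
Over $B^\circ$, Proposition~\ref{prop:gorenstein} and the negativity
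lemma give $R=\frac N{2\delta}\nu^*\operatorname{div}(f\rho)$. By
\eqref{eq:residue}, the pullback of $\frac2Nc_1(L)$ is then the Chern
class of the line bundle $\nu^*(\pi^*L^2\otimes\omega_Y^{-1})$. Pushing
forward its square shows that $\frac4Nc_1(L)^2$ is integral on
$B^\circ$. By Proposition~\ref{prop:base},
$H^4(B^\circ,\ZZ)=H^4(B,\ZZ)$. If $L$ has type $(d_1,\dots,d_n)$, we
obtain $N\mid8d_1d_2$. Since $d_1d_2$ divides $\delta=N-1$, it follows
that $N\mid8$. Thus $\delta\in\{2,3,7\}$ in all cases.

We claim that $V$ lies on no quadric. For $\delta=2,3$,
Lemma~\ref{lem:image} gives $V=\PP(W)$. For $\delta=7$ it gives
$v\geq3$, so $V\subset\PP^6$ lies on at most $\binom42=6$ independent
quadrics. They form a representation of weight two of the theta group,
whose dimension is divisible by $7$. This proves the claim.

The $U$-component of the associator of \eqref{eq:product} is quadratic
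in $z$, so it vanishes for every $z\in W$. The associator $[\,,\,,\,]$
is then scalar. The identity
\[
 [uu',w,w']-[u,u'w,w']+[u,u',ww']=u\,[u',w,w']+[u,u',w]\,w',
\]
with $u,w'\in U$ independent, shows that it is zero. We obtain a
$K$-equivariant cover
\[
 Y_0=\operatorname{Spec}\bigl(\OO\oplus U\otimes\OO(-1)\bigr)
 \longrightarrow\PP(W)
\]
whose pullback to $B^\circ$ is the restriction of $Y$. It is flat, and
over the generic point of $V$ it is \'etale and connected. Hence it is
integral.

The pair $(z,\xi)$ embeds $Y_0$ in $\PP(W\oplus W)$ as a nondegenerate
variety of codimension $\delta$ and degree $\delta+1$. By the
classification of varieties of minimal degree \cite{EH87}, it is a
rational normal scroll, or $\delta=3$ and it is the Veronese surface.
For $\delta=2$ we get type~A, and the Veronese surface gives type~C.
Suppose that $\delta=3$ or $7$ and that $Y_0$ is a scroll. The abelian
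group $K$ has odd order, so it fixes a member of the unique ruling.
This gives a subrepresentation of $W\oplus W$ of dimension $\delta-1$,
which is impossible.
\end{proof}

\section{The number of twisted one-forms}\label{sec:one}

Put $g=\tw(X)$ and $\ell=\operatorname{length}Z$. By Hodge symmetry and
Lemma~\ref{lem:setup}, $g=\sum_{P\in Z}h^1(X,P)\leq\ell$. The points of
$Z$ are torsion. Let $A'\to A$ be the isogeny whose Galois group $G$ is
dual to the subgroup they generate, and put $X'=X\times_AA'$, with
projection $a'$ to $A'$. Then $q(X')=n+g$, and base change by a further
isogeny does not increase the irregularity.

If $g=1$, the new one-form on $X'$ has nonzero wedge product with every
nonzero form from $A'$. This follows from the Castelnuovo--de Franchis
theorem, since $A'$ is simple. Lemma~\ref{lem:setup}(ii) then gives
\begin{equation}\label{eq:reduced}
 \tw(X)=1\quad\Longrightarrow\quad Z\text{ is one reduced point}.
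\end{equation}
For the rest of this section we suppose that $g\geq2$.

\begin{lemma}\label{lem:pencil}
There is a $G$-equivariant fibration $f:X'\to C$ over a curve of genus
$g$, on which $G$ acts faithfully with $C/G=\PP^1$. Moreover $\ell=g$,
and no nonzero $P\in\widehat{A'}$ is trivial on a general fiber $F$.
\end{lemma}

\begin{proof}
For $\alpha$ in a neighborhood of $0\in\Pic^0(X')$, the acyclicity lemma
shows that $\mathcal K_\alpha=\Phi(\RR a'_*\alpha)[n]$ is a sheaf on
$\widehat{A'}$, locally free outside a finite set. It is torsion-free
when $\alpha\notin\widehat{A'}$. If $p:B\to\widehat{A'}$ is the dual
isogeny, then $\mathcal K_0=\CC_0\oplus p_*(L\otimes I_Z)$, where
$\CC_0$ is the skyscraper at the origin. Hence
\[
 \ch(\mathcal K_\alpha)=\ch(p_*L)-(\ell-1)[\mathrm{pt}].
\]
The bundle $p^*p_*L$ is a sum of translates of $L$. So $\mathcal K_0$
is semistable on a general complete intersection curve, and
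$\mathcal K_\alpha$ is slope-semistable for general $\alpha$. Since
$n\geq3$, its discriminant vanishes. By Theorem~\ref{thm:tools}(iii),
its reflexive hull is locally free with Chern character $\ch(p_*L)$.
Thus $\mathcal K_\alpha$ has colength $\ell-1>0$ in its hull, and has
projective dimension $n-1$ somewhere. This means that
$H^1(X',\alpha\otimes P)\ne0$ for some $P\in\widehat{A'}$.

Theorem~\ref{thm:tools}(i) now gives a fibration $f:X'\to C$ with $C$
of genus at least $g$. No nonzero form from $A'$ vanishes on $F$, so
\[
 H^0(\Omega^1_{X'})=H^0(\Omega^1_{A'})\oplus f^*H^0(\omega_C).
\]
For $\gamma\in G$, the first component of a form pulled back by
$f\gamma$ vanishes on the general fibers of $(f,f\gamma)$. These have
positive-dimensional image in $A'$, so that component is zero. Hence
$G$ preserves the second summand and acts on $C$. The characters of $G$
on $H^0(\omega_C)$ are nontrivial and generate the dual of $G$. So the
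action is faithful and $C/G=\PP^1$.

The map $H^0(\Omega^1_{A'})\otimes H^0(\omega_C)\to H^0(\Omega^2_{X'})$
is injective, as one sees along a general fiber. Thus $Z$ is reduced
and $\ell=g$. Finally, a nonzero $P$ trivial on $F$ would be torsion.
The cover of $X'$ it defines would fiber over a curve of genus greater
than $g$, and so would have irregularity greater than $n+g$.
\end{proof}

By Lemma~\ref{lem:setup}(iii), $X'$ maps birationally onto a divisor
$D\subset A'\times C$. Write $D_t\subset A'$ for its fibers. The map
$t\mapsto\OO(D_t)$ is equivariant for an action of $G$ by translations
on a component of $\Pic(A')$. It is constant, because $C$ has no
invariant one-form. Therefore
\[
 \OO(D)=\cN\boxtimes\mathcal M,\qquad \deg\mathcal M=N,\qquad
 G\subseteq K(\cN).
\]
Put $k=\chi(\omega_F)\geq1$.

\begin{lemma}\label{lem:strict}
One has $|G|>k(g-1)$.
\end{lemma}

\begin{proof}
For $P\in\widehat{A'}$ outside a finite set, Riemann--Roch on $C$ gives
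\[
 |G|=\chi(\omega_{X'})=\deg f_*(\omega_{X'/C}\otimes P)+k(g-1).
\]
The degree is nonnegative; suppose that it is zero. On a general fiber
$F=f^{-1}(t)$, consider
\[
 0\longrightarrow\Omega_F^{n-2}\longrightarrow\Omega^{n-1}_{X'}|_F
 \longrightarrow\omega_F\longrightarrow0 .
\]
By Theorem~\ref{thm:gv}, outside a finite set the connecting maps
$H^0(\omega_F\otimes P)\to H^1(\Omega_F^{n-2}\otimes P)$ form a morphism
of vector bundles, and $H^0(\Omega_F^{n-2}\otimes P)=0$. This morphism
vanishes at torsion points by Theorem~\ref{thm:tools}(ii), hence
identically. Thus each $\eta\in H^0(\omega_F\otimes P)$ has a unique
lift $\widetilde\eta$. For $\omega\in H^0(\Omega^1_{A'})$, the formula
$\widetilde\eta\wedge\omega=T_\omega(\eta)\wedge dt$ defines an
endomorphism $T_\omega$ of the bundle with fibers
$H^0(\omega_F\otimes P)$.

We claim that $T_\omega$ is a scalar. Let
$\mathcal J=\operatorname{adj}(D_t)\otimes\cN$, where
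$\operatorname{adj}$ is the adjoint ideal \cite{EL97}. There is an
exact sequence
\[
 0\longrightarrow\OO_{A'}\longrightarrow\mathcal J\longrightarrow
 a'_*\omega_F\longrightarrow0 .
\]
By the last assertion of Lemma~\ref{lem:pencil} and the injectivity of
$H^1(\OO_{A'})\to H^1(\OO_F)$, we have $H^i(\mathcal J\otimes P)=0$ for
$i\geq n-1$ and all $P$. So $\Phi(\mathcal J^\vee)[n]$ is reflexive.
Up to inversion it is dual to our bundle outside a finite set. Hence
$T_\omega$ comes from $\operatorname{End}(\mathcal J)=\CC$, as claimed.

It follows that the rational vector field $\widetilde\eta/\eta$ along
$F$, which lifts a nonzero tangent vector to $C$, maps to a constant
vector $w\in T_0A'$. The first-order deformation of $D_t$ is thus
translation by $w$. Since $D_t$ moves in the ample linear system
$|\cN|$, we get $w=0$. This contradicts the generic finiteness of $a'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
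Let $e_1,\dots,e_s$ be the branching orders of $C\to\PP^1$, and let $e$
be their least common multiple. Put $\kappa=s-2-\sum1/e_j$, so that
$2g-2=|G|\kappa$. The stabilizer of a point of $C$ acts freely on the
fiber of $f$ over it, so $e\mid k$. Lemma~\ref{lem:strict} gives
$k\kappa<2$, and $e\kappa$ is a positive integer. Hence
\[
 k=e,\qquad e\kappa=1,\qquad |G|=2k(g-1).
\]
If $s\geq5$, then $\kappa\geq1/2$ and the orders are $(2,2,2,2,2)$.
If $s=4$, two of the orders are at least $3$, because $G$ is abelian
and $\kappa>0$. Then $\kappa\geq1/3$, so $e=3$ and $\kappa=2/3$, a
contradiction. If $s=3$, the numbers $e/e_j$ are pairwise coprime
divisors of $e$ with sum $e-1$. This leaves $(4,4,4)$ and $(2,6,6)$.
In each case $k\leq6$, and some $t_0\in C$ has a stabilizer $H$ of
order $k$.

We apply the argument of \cite[Proposition~3.1]{BLNP12} to the scheme
$F_0=f^{-1}(t_0)/H$ and its map $a_0$ to $A_0=A'/H$. By
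Theorem~\ref{thm:tools}(ii) and duality, $h^i(f^{-1}(t_0),P)=h^i(F,P)$
for all $P\in\widehat{A'}$. Thus $H^*(F_0,P)$ is one-dimensional and
concentrated in degree $n-1$ for all but finitely many
$P\in\widehat{A_0}$. Also $h^0(F_0,P)$ is $1$ for $P=0$ and zero
otherwise. The acyclicity lemma gives
\[
 \Phi(\RR a_{0*}\OO_{F_0})=L_0\otimes I_{Z_0}[1-n],
\]
where $L_0$ is a line bundle and $Z_0$ is supported at the origin. The
map $H^1(\OO_{A_0})\to H^1(\OO_{F_0})$ is injective, so $Z_0$ is
reduced, as in Lemma~\ref{lem:setup}(ii). Fourier inversion now shows
that $L_0$ is a principal polarization, and that
$\ch(\RR a_{0*}\OO_{F_0})=1-\exp(-\theta)$ for a principal polarization
$\theta$ on $A_0$.

Consequently $\cN$ is numerically the pullback of $\theta$, so
$\chi(\cN)=k$. Moreover $\ch(a'_*\omega_F)=\ch(\cN)-1$. The adjoint
ideal of a general $D_t$ is therefore trivial, and this $D_t$ is normal.
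Every $D_t$ is integral, because a sum of two ample divisors has Euler
characteristic at least $2^n>k$. Hence $D$ is regular in codimension
one. Adjunction on $A'\times C$ gives
\[
 c_1(a'_*\omega_{X'})=\chi(C,\mathcal M\otimes\omega_C)\,c_1(\cN)
 =(N+g-1)\,c_1(\cN).
\]
The left side is the pullback of $c_1(\cG)$, and $\delta=N+g-1$. So the
pullback of $\cG$ to $A'$ has Chern character $\delta\ch(\cN)$. Taking
Euler characteristics yields $|G|=k(N+g-1)$, whence $N=g-1$.

For the orders $(2,2,2,2,2)$ we have $|G|\leq|K(\cN)|=4$, and for
$(2,6,6)$ we have $|G|\leq12$. Both give $g=2$ and $N=1$, which is
absurd. For $(4,4,4)$ the only possibility is $|G|=16$, $g=3$ and
$N=2$. Then $C$ is the Fermat quartic, which is not hyperelliptic,
whereas $\mathcal M$ is a moving line bundle of degree two.
\end{proof}

\section{The degree bound}\label{sec:main}

We assume here that $\tw(X)=1$. By \eqref{eq:reduced} and
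Lemma~\ref{lem:setup}, $\delta=N$, and there is an exact sequence
\begin{equation}\label{eq:E}
 0\longrightarrow Q^{-1}\xrightarrow{\ s_Q\ }\cG\longrightarrow\cE
 \longrightarrow0
\end{equation}
with $0\ne Q\in\widehat A$.

We begin with some linear algebra. For distinct numbers
$f_1,\dots,f_N$, put
\[
 \Pi_f=\Bigl\{u\in\CC^N:\ \sum u_i=\sum f_iu_i=0\Bigr\}.
\]
The counting step in the next proof is Kruskal's permutation lemma
\cite{Kruskal77}.

\begin{lemma}\label{lem:kruskal}
Let $\alpha_1,\dots,\alpha_N$ be pairwise nonproportional linear forms
on a vector space $\Lambda$, spanning a space of dimension at least six.
Let $\alpha'_1,\dots,\alpha'_N$ be nonzero linear forms on $\Lambda$.
Suppose that an isomorphism $\Pi_f\to\Pi_{f'}$, $u\mapsto u'$, satisfies
\[
 \sum_i\alpha_i(\eta)\,u_i^2=\sum_i\alpha'_i(\eta)\,u_i'^2
 \qquad(\eta\in\Lambda).
\]
Then, after renumbering, $\alpha'_i$ is proportional to $\alpha_i$, and
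the linear form $u'_i$ is proportional to $u_i$, for every $i$.
\end{lemma}

\begin{proof}
The kernel of $\sum c_iu_i^2$ on $\Pi_f$ consists of the $u$ for which
$c_iu_i$ is an affine function of $f_i$. Put $I=\{i:c_i=0\}$. If
$|I|\leq1$, the kernel has dimension at most two. If $|I|\geq2$, it is
the space $J_I$ of vectors in $\Pi_f$ supported on $I$, of dimension
$|I|-2$. So if at least five $\alpha_i$ vanish at $\eta$, then equally
many $\alpha'_i$ vanish there, and the corresponding spaces $J_I$ and
$J'_{I'}$ are identified.

Call a subspace $S$ a flat if it is spanned by some of the $\alpha_i$
and does not contain all of them. Let $\#S$ and $\#'S$ count the
$\alpha_i$ and the $\alpha'_i$ in $S$. For maximal flats we have just
shown that $\#'S=\#S$. If $S$ is not maximal, let $S_1,\dots,S_m$ be
the flats of one dimension more which contain it. Then $m\geq2$ and
\[
 N-\#S=\sum_j(\#S_j-\#S),\qquad N-\#'S\geq\sum_j(\#'S_j-\#'S).
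\]
Descending induction gives $\#'S\geq\#S$ for every flat. Applied to
lines, this proves the first assertion. Taking intersections of maximal
flats, we also get $J_I=J'_I$ for the index set $I$ of every flat.

It remains to check that the spaces $J_I$ with $i\notin I$ span
$\{u_i=0\}$; the same then holds on the primed side. Let
$\sum y_ju_j$ vanish on all these spaces. For each such $I$, the points
$p_j=(f_j,y_j)$ with $j\in I$ are collinear. Complete $\alpha_i$ to a
basis of the span using some of the $\alpha_j$. The points $p_j$
belonging to these $\alpha_j$ lie on a line. For any $h\ne i$, two of
these $\alpha_j$ together with $\alpha_h$ span a flat not containing
$\alpha_i$. So $p_h$ lies on the same line. Hence $\sum y_ju_j$ is a
multiple of $u_i$ on $\Pi_f$.
\end{proof}

\begin{proposition}\label{prop:five}
One has $v\leq5$.
\end{proposition}

\begin{proof}
Suppose that $v\geq6$. Let $x\in A$ be general. The hyperplane
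$\ker s_Q\subset\cF_x$ is the space of trace-zero functions on
$a^{-1}(x)$. On it, $s_0(u)=\sum f_iu_i$, where $f$ is a nonzero
rational function on $X$ of trace zero. The $f_i$ are distinct, and
\[
 \Pi_x:=\ker s_Q\cap\ker s_0=\Pi_f .
\]

Put $\Lambda=H^0(X,\omega_X\otimes Q)=H^0(\cE\otimes Q)$. By
\eqref{eq:E}, $\Lambda\simeq H^1(\OO_A)$. After pullback to $B$ it is
spanned by the first derivatives of $s_Q$, taken modulo $s_Q$. So
evaluation of $\Lambda$ at $x$ has rank $v$. Dividing by the volume form
of $A$ and evaluating at the points of $a^{-1}(x)$ therefore gives
linear forms $\alpha_1,\dots,\alpha_N$ on $\Lambda$ which span a space
of dimension $v$. They are pairwise nonproportional by
Lemma~\ref{lem:setup}(iii).

Composing the product of $\RR a_*\OO_X$ with $\eta\in\Lambda$ gives a
class in $H^0(\cE\otimes^{\LL}\cE\otimes Q)$. Its value at $x$ is the
form $\sum\alpha_i(\eta)u_i^2$. Since $H^1(\cG)=H^2(Q^{-1})=0$, the
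tensor square of \eqref{eq:E} lifts this class to
$H^0(\cG\otimes\cG\otimes Q)$.

Choose a reflection $r(x)=c-x$ and an isomorphism
$j:r^*\cG\to\cG\otimes Q$. The last space of sections is then the fiber
of $\cG*\cG$ at $c$. By Lemma~\ref{lem:exchange}(i), $r$ and $j$
preserve the quadratic form of each such section, up to one common
nonzero factor. They interchange $s_0$ and $s_Q$, and so identify
$\Pi_x$ with $\Pi_{r(x)}$. We can thus apply Lemma~\ref{lem:kruskal} to
the fibers over $x$ and $r(x)$.

Its first assertion says that these fibers have the same image under
$|\omega_X\otimes Q|$. This map separates their points, so $r$ lifts to
a birational involution of $X$. Hence $r^*\cE\simeq\cE$. Taking
Fourier--Mukai transforms and reflexive hulls, we find that
$Q^2=\OO_A$ and that this isomorphism extends to $j':r^*\cG\to\cG$.
Consider the isomorphism
\[
 \tau=j\circ j'^{-1}:\cG\longrightarrow\cG\otimes Q .
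\]
Its trace is a section of $Q$, so it is zero. Since $\tau$ interchanges
$s_0$ and $s_Q$, it also has trace zero on the quotient
$\Pi_x^*=\cG_x/\langle s_0,s_Q\rangle$. By the second assertion of
Lemma~\ref{lem:kruskal}, the $N$ coordinates $u_i\in\Pi_x^*$ are
eigenvectors of $\tau$. Any $N-2$ of them form a basis, so $\tau$ is a
nonzero scalar on $\Pi_x^*$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:cubic}
Assume that $N\geq3$ and that $\Bs|L|$ is nonempty of codimension
$\delta$. Then $X$ is birational to a cover of type B.
\end{proposition}

\begin{proof}
A basis of $H^0(L)$ is a regular sequence, $\delta\leq n$, and
$\varphi$ is flat and surjective on its domain. Write
$z^+=\phi^*s_Q$. The trace-free part of the product gives a
$K$-invariant section $m$ of the last term of
\[
 0\to W\otimes U\otimes\phi^*Q^{-1}\xrightarrow{\ z^+\ }
 \Sym^2W\otimes U\otimes L\to\phi^*(\Sym^2\cE\otimes\cF)\to0 .
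\]
Its values are killed by $z^+$. As in Section~\ref{sec:zero}, invariant
sections of the middle term are equivariant maps
$T:W\otimes W\to\Sym^2W$.

Suppose that $\phi^*Q$ is nontrivial. Then $m$ lifts to such a $T$, and
$T(z\otimes z^+)$ is divisible by $z^+$. The quotient is an invariant
section of $W\otimes L$, so it equals $cz$ for a constant $c$. Put
$T_0(x\otimes y)=T(x\otimes y)-c\,xy$. Each component of the identity
$T_0(z\otimes z^+)=0$ is a syzygy of the regular sequence $z^+$, with
coefficients in $H^0(L)$. These coefficients lie in the ideal $I$
generated by $z^+$. The Koszul complex gives $H^0(I\otimes L)=0$, since
$\phi^*Q$ is nontrivial and $\delta\leq n$. Thus $T_0=0$. Every
trace-zero function $u$ on a general fiber then satisfies
$u^2\in\CC+\CC u$, contrary to $N\geq3$.

So $\phi^*Q$ is trivial, and $z^+=\tau z$ for a noncentral element
$\tau$ of the theta group. The obstruction to lifting $m$ is invariant,
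so it lies in $\CC\tau^{-1}\otimes H^1(\OO_B)$. For $w\in T_0B$, the
section $\lambda\mapsto\partial_wz^+\cdot\tau^{-1}\lambda$ has as its
obstruction the contraction of $c_1(L)$ with $w$. Hence, for some $T$
and $w$,
\[
 \lambda\circ m\equiv T(z\otimes\lambda)
 +\partial_wz^+\cdot\tau^{-1}\lambda\pmod{z^+}.
\]
Taking $\lambda=z^+$ shows that the vector field $\partial_w$ descends
to a rational vector field on $\PP(W)$. If $w\ne0$, the foliation
$\ker d\varphi$ is invariant under a Zariski dense group of
translations, so it is linear. This is impossible, as its leaves are
algebraic and $B$ is simple. Thus $w=0$.

The product is therefore pulled back from a $K$-equivariant algebra
$\OO\oplus\Omega^1_{\PP(W)}$ on $\PP(W)$, whose scalar part is given by
\eqref{eq:product}. Its spectrum $Y_0$ is integral and normal, by flat
descent. We have $h^1(\OO_{Y_0})=1$, and the preimage $\Gamma$ of a
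general line is a smooth curve of genus one. For a resolution
$\widetilde Y_0$, the Lefschetz theorem shows that
$H_1(\Gamma,\ZZ)\to H_1(\widetilde Y_0,\ZZ)$ is onto. So the Albanese
variety of $\widetilde Y_0$ is an elliptic curve $E$, and $\Gamma\to E$
is an isomorphism. Thus the general Albanese fibers map birationally
onto hyperplanes. It follows that $Y_0$ is birational to the incidence
variety of a $K$-equivariant map $E\to\PP(U)$ of degree $N$. This map is
nondegenerate because $U$ is irreducible. So it embeds $E$ as an
elliptic normal curve, and $K$ acts faithfully on $E$.

Since $q(X)=n$, the one-form of $E$ is not $K$-invariant. The linear
parts of the elements of $K$ thus form a group of order $2$, $3$, $4$
or $6$, which fixes the translations in $K$. Accordingly $|K|$ is at
most $8$, $9$, $8$ or $6$. As $|K|=N^2\geq9$, we conclude that $N=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
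If $\tw(X)=0$, apply Theorem~\ref{thm:zero}. Otherwise $\tw(X)=1$ by
Theorem~\ref{thm:one}, and $N=\delta$. Proposition~\ref{prop:five} gives
$v\leq5<n$, so $N$ divides $1440$ by Lemma~\ref{lem:image}. Since
$\varphi$ is not finite, $\Bs|L|$ is nonempty. If it has the expected
codimension, then $N=2$ or Proposition~\ref{prop:cubic} applies.
\end{proof}

\section{Examples in every dimension}\label{sec:example}

We finish by showing that both values of $\tw(X)$ allowed by
Theorem~\ref{thm:one} occur.

\begin{example}
Let $B$ be simple of dimension $n\geq3$, and let $L$ have type
$(1,\dots,1,2)$. The group $K$ acts on $\PP^1$ by
$x\mapsto\pm x^{\pm1}$. Let $\psi:B'\to\PP^1$ be an equivariant
resolution of $\varphi$. A general member of $|L|$ has rational
singularities \cite{DH07}, so a general fiber $F$ of $\psi$ has
$\chi(\omega_F)=2$. Hence $\chi(\omega_{B'}\otimes\psi^*\OO(j))=2j$.

First let $Y_0=\PP^1\to\PP^1$ be the equivariant map
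\[
 x\longmapsto\frac{x(x^2+c)}{cx^2+1},
\]
with $c$ general. Next let $Y_0=E\to\PP^1$ be the double cover branched
along a general $K$-orbit. In the second case, lift $K$ to the
translations by $E[2]$, and multiply this action by a nontrivial
character $K\to\{\pm1_E\}$.

In both cases $Y'=B'\times_{\PP^1}Y_0$ is smooth. The direct image of
$\OO_{Y_0}$ is $\OO\oplus\OO(-1)^2$ in the first case and
$\OO\oplus\OO(-2)$ in the second, so $\chi(\omega_{Y'})=4$. The group
$K$ acts freely, and $X=Y'/K$ has $\chi(\omega_X)=1$. Since $q(F)=n$,
we have $q(Y')=n+q(Y_0)$. The one-form of $E$ is not invariant, so
$q(X)=n$ in both cases. The first construction is of type~A. There
$N=3$ and $\delta=2$, so $\tw(X)=0$ by Lemma~\ref{lem:setup}. The second
is a double cover with $\tw(X)=1$.
\end{example}

\end{document}
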